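\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
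\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\title{Threshold dynamics in $L^2$ for the focusing mass-critical inhomogeneous NLS in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $i\partial_tu+\Delta u+|x|^{-b}|u|^{\frac{4-2b}{d}}u=0$ for all $d\ge1$ and all $0<b<\min\{2,d\}$. We show that an $L^2$ solution with the mass of the ground state $Q$ either scatters in both time directions or is, up to symmetries, the standing wave $e^{it}Q$ or its pseudoconformal image. No additional regularity, symmetry or decay is assumed. For data of infinite variance, this was known only in $H^1$, for $d\ge3$ and $\frac12<b<\min\{2,d/2\}$. We also obtain scattering below the ground-state mass in the whole range, with a polynomial bound on the critical norm. The proof rests on a virial identity truncated in the spectrum of the dilation generator and on a finite-difference form of energy conservation.
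\end{abstract}

\section{Introduction}

This paper concerns the focusing mass-critical inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{inls}
\begin{cases}
i\partial_tu+\Delta u+F(u)=0,\qquad F(u)=|x|^{-b}|u|^{\alpha}u,\quad \alpha=\frac{4-2b}{d},\\
u(0)=u_0\in L^2(\R^d).
\end{cases}
\end{equation}
Throughout the paper we assume
\begin{equation}\label{range}
d\ge1,\qquad 0<b<\min\{2,d\}.
\end{equation}
The upper bound says only that the nonlinearity is superlinear and that its coefficient is locally integrable. We write $q=\alpha+2$ and measure solutions in the scale-invariant norm
\[
\|u\|_{Z(I)}=\Big(\int_I\int_{\R^d}|x|^{-b}|u|^q\dd x\dd t\Big)^{1/q}.
\]

\begin{definition}[Strong solution]
A function $u\in C(I;L^2)$ is a \emph{solution} of \eqref{inls} if $\|u\|_{Z(J)}<\infty$ for every compact $J\subset I$ and
\[
u(t)=e^{i(t-t_0)\Delta}u(t_0)+i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\dd s\qquad(t,t_0\in I).
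\]
It is \emph{maximal} if it has no proper extension.
\end{definition}

\begin{definition}[Scattering and blowup]
A maximal solution on $(T_-,T_+)$ \emph{scatters forward} if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$. It \emph{blows up forward} if $\|u\|_{Z([t_0,T_+))}=\infty$ for some $t_0$. The backward notions are defined in the same way.
\end{definition}

Exactly one of the two occurs in each time direction; see Proposition~\ref{local}. The mass $M(u)=\|u\|_2^2$ is conserved. For $f\in H^1$ the energy is
\[
E(f)=\tfrac12\|\nabla f\|_2^2-G(f),\qquad G(f)=\frac1q\int|x|^{-b}|f|^q\dd x.
\]

For the classical equation, $b=0$, Dodson \cite{D15} proved scattering below the ground-state mass. At that mass, Merle \cite{M93} identified the $H^1$ solutions that blow up in finite time. Global nonscattering $H^1$ solutions were identified under symmetry assumptions by Killip, Li, Visan and Zhang \cite{KLVZ09} and by Li and Zhang \cite{LZ12}. Dodson \cite{D24,D23} treated general $L^2$ data for $1\le d\le15$, and Ma, Miao and Zheng \cite{MMZ26} recently adapted his method to the Hartree equation.

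For \eqref{inls}, the ground state is the unique positive radial $H^1$ solution of
\[
\Delta Q-Q+|x|^{-b}Q^{\alpha+1}=0;
\]
see \cite{G12} for references on existence and uniqueness. Put $Q_\lambda=\lambda^{-d/2}Q(\cdot/\lambda)$ and $\cQ=\{e^{i\gamma}Q_\lambda:\gamma\in\R,\ \lambda>0\}$. We use the following variational facts.

\begin{proposition}[\cite{G12}, {\cite[Proposition~2]{CG16}}]\label{GN}
For $f\in H^1$,
\begin{equation}\label{gn}
G(f)\le\tfrac12\big(M(f)/M(Q)\big)^{\alpha/2}\|\nabla f\|_2^2.
\end{equation}
Moreover $E(Q)=0$, and every $f\in H^1$ with $M(f)=M(Q)$ and $E(f)=0$ belongs to $\cQ$.
\end{proposition}

The ground state generates two families of nonscattering solutions of mass $M(Q)$:
\begin{align}
u(t,x)&=e^{i\gamma}e^{it/\lambda^2}Q_\lambda(x),&&t\in\R,\label{soliton}\\
u(t,x)&=e^{i\gamma}e^{i/[\lambda^2(T-t)]}e^{-i|x|^2/[4(T-t)]}Q_{\lambda(T-t)}(x),&&t<T.\label{pc}
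\end{align}
Combet and Genoud \cite{CG16} showed that \eqref{pc} exhausts the $H^1$ solutions of this mass that blow up at a finite positive time. Liu, Miao and Zheng \cite{LMZ25} proved scattering for $L^2$ data with $M(u)<M(Q)$ when $d\ge3$ and $0<b<\min\{2,d/2\}$.

The work closest to ours is that of Liu \cite{L26}. It shows that a forward-global nonscattering $H^1$ solution of mass $M(Q)$ has the form \eqref{soliton} when $d\ge3$ and $\frac12<b<\min\{2,d/2\}$. The case $b\le\frac12$ is covered there under a finite-variance assumption, and the case of $L^2$ data is posed as an open problem. Our main theorem solves this problem and removes the restrictions on $d$ and $b$.

\begin{theorem}[Rigidity in $L^2$]\label{main}
Assume \eqref{range}. Let $u$ be a maximal $L^2$ solution on $(T_-,T_+)$ with $M(u)=M(Q)$ that does not scatter forward. If $T_+=\infty$, then $u$ has the form \eqref{soliton}. If $T_+<\infty$, then $u$ has the form \eqref{pc} with $T=T_+$.
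\end{theorem}

\begin{remark}
The difficulty with $L^2$ data pointed out in \cite{L26} is that $Q$ has limited smoothness at the origin. However, $Q$ is infinitely differentiable along the vector field $x\cdot\nabla$, and this is the only high regularity that we need. The condition $b>0$ is used in an essential way, and we make no claim for $b=0$.
\end{remark}

\begin{corollary}[Classification at the ground-state mass]\label{trich}
Assume \eqref{range}. Every maximal $L^2$ solution of mass $M(Q)$ satisfies exactly one of the following.
\begin{enumerate}
\item It is global and scatters in both time directions.
\item It is a standing wave \eqref{soliton}.
\item It is given by \eqref{pc} or by the time reversal of \eqref{pc}, and it scatters at the infinite end of its lifespan.
\end{enumerate}
In particular, \textup{(i)} holds if $u_0$ is not radial (not even, when $d=1$), or if $u_0\notin H^1$, or if $xu_0\notin L^2$.
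\end{corollary}

The proof does not rely on the subthreshold theory of \cite{LMZ25}. It yields that theory as well, in a quantitative form that includes $d=1,2$, and $\frac32\le b<2$ when $d=3$.

\begin{theorem}[Scattering below the ground-state mass]\label{below}
Assume \eqref{range}. If $u_0\in L^2$ and $M(u_0)<M(Q)$, then the solution is global and scatters in both time directions. For every $\eta>0$,
\[
\|u\|_{Z(\R)}^q\le C(d,b,\eta)\big(M(Q)-M(u_0)\big)^{-\frac12-\eta}.
\]
\end{theorem}

\subsection{Outline of the proof of the main theorem}

Divide the lifespan into intervals $J_k$ on which $u$ has unit $Z$ norm, and let $\eps_k$ be the distance from $u$ to $\cQ$ on $J_k$. We prove three facts in turn.
\begin{enumerate}
\item A virial inequality gives $\sum_{K<k\le2K}\eps_k^2\lesssim_\eta K^{-1+\eta}$.
\item The scale $\lambda_k$ of the nearby ground state is almost nonincreasing.
\item If $T_+=\infty$, then (i), (ii) and an almost conservation law force the energy to vanish.
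\end{enumerate}
This order of steps is due to Dodson \cite{D24,D23}, who also introduced long-time Strichartz estimates \cite{D12}. We carry out the steps by different means, and without profile decompositions.

For (i), we truncate the virial functional in the spectrum of the dilation generator $A$, instead of truncating in space and in frequency. This cutoff is scale invariant, so there is no need to track the scale of the solution. The truncation error is controlled by a long-time estimate showing that the deviation of $u$ from the standing waves has slightly more than one derivative along dilations. The use of $A$ to separate incoming from outgoing waves goes back to Mourre \cite{Mo79}. Bounded monotone functions of $A$ were used as propagation observables by Soffer \cite{S11} and by Liu and Soffer \cite{LS25}. Incoming/outgoing decompositions were applied to the threshold problem in \cite{KLVZ09,L26}.

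For (iii), we replace the energy by
\[
\cE_h(t)=\Rea\int iu(t)\overline{u(t+h)}\dd x-\alpha\int_t^{t+h}G(u(s))\dd s.
\]
This quantity is defined for $L^2$ solutions and is formally $-2hE(u)$ to leading order in $h$. Its derivative vanishes to more than second order in $u(t+h)-u(t)$. Long-time estimates for time increments, together with time averages, also appear in Liu's work \cite{L26b} on subthreshold scattering with an inverse-square potential.

\subsection{Organization of the paper}

Section~\ref{s2} collects the local theory and the properties of $Q$. Section~\ref{s3} contains spacetime estimates away from the origin, and Section~\ref{s4} the long-time estimate. Steps (i) and (ii) are carried out in Section~\ref{s5}, and step (iii) in Section~\ref{s6}. The main results are deduced in Section~\ref{s7}.

\section{Preliminaries}\label{s2}

\subsection{Some notations}

Implicit constants may depend on $d$, $b$ and on parameters that have been fixed. The symbol $O(R^{-\infty})$ means $O_m(R^{-m})$ for every $m$. We write $\la f,g\ra=\Rea\int f\bar g\dd x$ and $\la x\ra=(1+|x|^2)^{1/2}$. The multiplier $P_{\le N}$ has a smooth radial symbol equal to $1$ for $|\xi|\le N$ and to $0$ for $|\xi|\ge2N$. We set $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. Sums over $N$, $r$ and $R$ are dyadic. Put
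\[
\theta=\frac b{2q}\in(0,\tfrac12),\qquad \Omega_r=\{r\le|x|<2r\}.
\]
For dilations we use the notation
\[
T_\tau f=f(e^\tau\,\cdot),\qquad D_\tau=T_\tau-1,\qquad U_\tau=e^{d\tau/2}T_\tau=e^{\tau\Lambda},\qquad\Lambda=\tfrac d2+x\cdot\nabla=iA.
\]

Let $\|f\|_{Z_x}=\||x|^{-b/q}f\|_q$, with dual norm $\|f\|_{Z_x'}=\||x|^{b/q}f\|_{q'}$. Thus $Z(I)=L^q(I;Z_x)$, and we set $Z'(I)=L^{q'}(I;Z_x')$. The norm $Z(\mathcal O)$ on a spacetime region $\mathcal O$ is defined by restriction. H\"older's inequality gives
\begin{equation}\label{holder}
\iint|x|^{-b}|\phi|^\alpha|f||g|\le\|\phi\|_Z^\alpha\|f\|_Z\|g\|_Z,\qquad
\|F(u)-F(v)\|_{Z'}\lesssim(\|u\|_Z+\|v\|_Z)^\alpha\|u-v\|_Z.
\end{equation}
For every $\alpha>0$, the real derivative of $\mathsf f(z)=|z|^\alpha z$ satisfies
\begin{equation}\label{fprime}
|\mathsf f'(z_1+z_2)-\mathsf f'(z_1)|+\big||z_1+z_2|^\alpha-|z_1|^\alpha\big|\lesssim(|z_1|+|z_2|)^{\alpha-1}|z_2|.
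\end{equation}

\subsection{Strichartz estimates, local well-posedness and stability}

Let $p=dq/(d-b)$. Then $2<p<\infty$ and $\frac2q+\frac dp=\frac d2$. H\"older's inequality in Lorentz spaces gives $L^{p,2}\subset Z_x$ and $Z_x'\subset L^{p',2}$. By real interpolation, $e^{it\Delta}$ maps $L^{p',2}$ to $L^{p,2}$ with norm $O(|t|^{-2/q})$.

We shall often use the Christ--Kiselev lemma \cite{CK01}: if an operator-valued kernel is bounded from $L_s^{a}$ to $L_t^{a_1}$ with $a<a_1$, then so are its restrictions to $s<t$ and to $s>t$. Since $q>2$, the usual $TT^*$ argument shows that a solution of $(i\partial_t+\Delta)w=H$ obeys
\begin{equation}\label{str}
\|w\|_{Z(I)}+\|w\|_{L_t^{q_1}L_x^{p_1}(I)}\lesssim\|w(t_0)\|_2+\|H\|_{Z'(I)+L^1_tL^2_x(I)}
\end{equation}
for every admissible pair $(q_1,p_1)$ with $2<q_1\le\infty$ and $p_1<\infty$.

Since $|x|^{-b}$ is an $A_q$ weight, the operators $P_{\le N}$ are uniformly bounded on $Z_x$ and $Z_x'$, and they converge strongly to the identity. Moreover,
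\begin{equation}\label{bern}
\|\Delta P_{\le N}f\|_{Z_x}\lesssim N^2\|P_{\le N}f\|_{Z_x},\qquad\|P_{\le N}f\|_{Z_x}\lesssim N^{4/q}\|f\|_{Z_x'}.
\end{equation}
If $w_1,w_2$ are as in \eqref{str}, with forcing terms $H_1,H_2$, regularization by $P_{\le N}$ gives
\begin{equation}\label{pair}
\frac{\mathrm d}{\mathrm dt}\la iw_1,w_2\ra=\la H_1,w_2\ra-\la w_1,H_2\ra.
\end{equation}
The standard contraction and stability arguments \cite{C03}, applied with \eqref{holder} and \eqref{str}, give the following; see also \cite{AT21,LMZ25}.

\begin{proposition}[Local theory]\label{local}
Every $u_0\in L^2$ generates a unique maximal solution, and its mass is conserved. It scatters forward if and only if $\|u\|_{Z([0,T_+))}<\infty$.

For every $C_0$ there is $\epsilon>0$ with the following property. If $u,v$ are solutions, $\|u\|_{Z(J)}\le C_0$, and $\|u(t_0)-v(t_0)\|_2\le\epsilon$ for some $t_0\in J$, then $v$ exists on $J$ and
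\[
\|u-v\|_{Z(J)}+\|u-v\|_{L^\infty(J;L^2)}\lesssim_{C_0}\|u(t_0)-v(t_0)\|_2.
\]
\end{proposition}

By \eqref{str}, our solutions are the same as those of \cite{LMZ25,L26}. We also need the estimate
\begin{equation}\label{smooth}
\int_\R\int_{|x|\le r}|e^{it\Delta}P_Nf|^2\dd x\dd t\lesssim\min\{r/N,\ r^dN^{d-2}\}\,\|P_Nf\|_2^2.
\end{equation}
The first bound is local smoothing \cite{CS88,Sj87,V88}. The second follows from Plancherel's theorem in $t$ for fixed $x$.

\subsection{The ground state}

It is known that $Q$ is continuous, radially nonincreasing, smooth away from the origin, and $O(e^{-|x|/2})$. The embedding $H^1\subset Z_x$ is compact. See \cite{G12,GS08} and the references there.

Integrating the radial equation gives $r\partial_rQ=O(r^{2-b})$ near $0$. Differentiating it then gives the same bound for $(r\partial_r)^jQ$, $j\ge1$. For $r\ge1$, Harnack's inequality and the equation give $|\partial_r^jQ|\lesssim_jQ$. Hence $\Lambda Q\in H^1$ and
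\begin{equation}\label{conormal}
|(x\cdot\nabla)^jQ|\lesssim_j\la x\ra^jQ\qquad(j\ge0).
\end{equation}
In particular, for every $j$,
\begin{equation}\label{Qsmooth}
\Lambda^jQ\in L^2\cap Z_x,\qquad\Lambda^jF(Q)\in Z_x',\qquad\Lambda^j\big(F'(Q)\Lambda Q\big)\in Z_x'.
\end{equation}
The equation for $Q$ and $E(Q)=0$ also give $\alpha G(Q)=M(Q)$.

For $f\in L^2$ with $M(f)\le M(Q)$, define
\[
\varrho(f)^2=\dist_{L^2}(f,\cQ)^2+M(Q)-M(f).
\]

\begin{lemma}[Coercivity]\label{coer}
If $v\in H^1$ and $M(v)\le M(Q)$, then $E(v)\gtrsim\varrho(v)^2\|\nabla v\|_2^2$.
\end{lemma}

This is a form of Weinstein's coercivity estimate \cite{W85}. For the nondegeneracy of $Q$, see \cite{dBF05,GS08}. We include a proof valid in the range \eqref{range}; its radial part follows \cite{CGNT07}.

\begin{proof}
Put $W=|x|^{-b}Q^\alpha$, $\cL_+=-\Delta+1-(1+\alpha)W$ and $\cL_-=-\Delta+1-W$. Then
\[
\cL_+Q=-\alpha WQ,\qquad\cL_+\Lambda Q=-2Q,
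\]
and $\cL_-\ge0$ has kernel spanned by $Q$. Since $Q$ minimizes $E$ at fixed mass, $\cL_+\ge0$ on $Q^\perp$. Consequently,
\begin{equation}\label{null}
\phi\perp Q,\quad\la\cL_+\phi,\phi\ra\le0\quad\Longrightarrow\quad\cL_+\phi=cQ\ \text{ for some }c\in\R.
\end{equation}

\emph{Step 1: $\ker\cL_+=\{0\}$.} On $\{x_1>0\}$, the function $\xi=-\partial_1Q\ge0$ satisfies
\[
\cL_+\xi=bx_1|x|^{-b-2}Q^{\alpha+1}>0,
\]
so $\xi>0$ there. It follows that $\la\cL_+\phi,\phi\ra\ge\int\xi^{-1}(\cL_+\xi)\phi^2$ for test functions on the half-space. By density this holds for all $\phi\in H_0^1(\{x_1>0\})$. Thus the odd part of an element of the kernel vanishes, for every reflection. So the kernel consists of radial functions.

Let $\phi\ne0$ be in the kernel. It is orthogonal to $Q$ and to $WQ$, so it changes sign. Suppose that it has two zeros $0<r_1<r_2$. A nontrivial combination of $\phi\ind_{r<r_1}$ and $\phi\ind_{r_1<r<r_2}$ then satisfies the hypothesis of \eqref{null}. It vanishes for $r>r_2$, so $c=0$, and uniqueness for the radial equation gives a contradiction. Hence $\phi$ has exactly one zero $r_1$. Since $W$ is strictly decreasing, $\phi Q(W-W(r_1))$ has a fixed sign. But its integral is zero, which is impossible.

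\emph{Step 2: compactness.} By \eqref{gn}, $E(v)\gtrsim(M(Q)-M(v))\|\nabla v\|_2^2$. If the lemma fails, then after scaling there are $v_n$ with $\|\nabla v_n\|_2=\|\nabla Q\|_2$ and $E(v_n)=o(\dist(v_n,\cQ)^2)$. By the compact embedding and Proposition~\ref{GN}, a subsequence converges in $H^1$ to some $e^{i\gamma}Q$.

Taking the nearest point of $\cQ$ in $L^2$ and applying the symmetries, we may assume
\[
v_n=Q+z_n,\qquad0\ne z_n\to0\text{ in }H^1,\qquad z_n\perp iQ,\Lambda Q,\qquad E(v_n)=o(\|z_n\|_2^2).
\]
Then $2\la Q,z_n\ra=M(v_n)-M(Q)-\|z_n\|_2^2=O(\|z_n\|_2^2)$. By Taylor's formula,
\[
2E(v_n)\ge2E(v_n)+M(v_n)-M(Q)=\la\cL_+\Rea z_n,\Rea z_n\ra+\la\cL_-\Ima z_n,\Ima z_n\ra+o(\|z_n\|_{H^1}^2).
\]
By the compact embedding, $z_n/\|z_n\|_{H^1}$ has a weak limit point $z\ne0$ on which this quadratic form is nonpositive. It is orthogonal to $Q$, $iQ$ and $\Lambda Q$. Hence $\Ima z=0$. By \eqref{null} and Step~1, $z$ is a multiple of $\Lambda Q$, which is a contradiction.
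\end{proof}

\subsection{Unit intervals}

Let $u$ be a solution with $M(u)\le M(Q)$. We call $J$ a \emph{unit interval} if $1\le\|u\|_{Z(J)}^q\le2$. For consecutive unit intervals $J_k=[t_k,t_{k+1})$, put $\eps_k=\varrho(u(t_k))$.

\begin{lemma}\label{unit}
We have $\varrho(u(t))\simeq\eps_k$ on $\overline{J_k}$. There is $\eps_*>0$, and there are solutions $S_k$, such that
\begin{equation}\label{close}
\|u-S_k\|_{Z(J_k)}+\|u-S_k\|_{L^\infty(J_k;L^2)}\lesssim\eps_k.
\end{equation}
If $\eps_k>\eps_*$, then $S_k=0$. Otherwise $S_k$ is a standing wave \eqref{soliton} of scale $\lambda_k$, and $|J_k|\simeq\lambda_k^2$. The bound \eqref{close} also holds on $J_k\cup J_{k+1}$.
\end{lemma}

\begin{proof}
Suppose that $\varrho(u(t_0))\le\eps_*$ at some $t_0\in\overline{J_k}$. Apply Proposition~\ref{local} to $u$ and a standing wave within distance $2\varrho(u(t_0))$ of $u$ at time $t_0$. This gives $\varrho(u(t))\lesssim\varrho(u(t_0))$, and \eqref{close} when $t_0=t_k$. It also gives $qG(Q)|J_k|\lambda_k^{-2}=\|S_k\|_{Z(J_k)}^q\simeq1$. The other cases are trivial because $\varrho\lesssim1$.
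\end{proof}

We set $S_k^\sharp=\lambda_k^{-d/2}e^{-|x|/(10\lambda_k)}$, with $S_k^\sharp=0$ if $S_k=0$. For $|\tau|\le1$ and $z\in\mathbb C$, the decay of $Q$ gives
\begin{equation}\label{sharp}
\la x/\lambda_k\ra^2|T_\tau S_k|\,(|T_\tau S_k|+|z|)^{\alpha-1}\lesssim(S_k^\sharp+|z|)^\alpha.
\end{equation}
Indeed, if $\alpha\le1$ the left side is at most $\la x/\lambda_k\ra^2|T_\tau S_k|^\alpha$, and if $\alpha>1$ the bound is immediate.

\section{Exterior spacetime estimates}\label{s3}

On each shell $\Omega_r$ the coefficient $|x|^{-b}$ is essentially constant and the power $\alpha<4/d$ is subcritical. In this section we turn this into a gain for the free flow and a uniform bound for solutions. A \emph{box} is a set $J\times\Omega_r$ with $|J|\le r^2$. The \emph{standard boxes} $[jr^2,(j+1)r^2)\times\Omega_r$, with $j\in\mathbb Z$ and $r$ dyadic, tile $\R\times(\R^d\setminus\{0\})$.

\subsection{Estimates for the free flow}

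The following localization to short time intervals is familiar from \cite{ST02}.

\begin{lemma}\label{short}
Let $|J|=\ell r^2$ with $\ell\le1$, and let $g$ solve the free equation on $J\times\{r/2<|x|<4r\}$. Then
\begin{equation}\label{shortest}
\|g\|_{Z(J\times\Omega_r)}^2\lesssim\ell^{2\theta}\int_J\int_{r/2<|x|<4r}\big(\ell^{-1}r^{-2}|g|^2+\ell|\nabla g|^2\big)\dd x\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Take $r=1$. Let $\zeta$ be a cutoff equal to $1$ on $\Omega_1$ and supported in $\{1/2<|x|<4\}$. The admissible pair $(\tilde q,q)$ satisfies $\frac1q-\frac1{\tilde q}=\theta$. By H\"older's inequality in time and \eqref{str},
\[
\|\zeta g\|_{L^q_{t,x}(J)}\lesssim\ell^\theta\Big(\inf_{t\in J}\|\zeta g(t)\|_2+\|[\Delta,\zeta]g\|_{L^1(J;L^2)}\Big).
\]
Bound the infimum by the average, and apply Cauchy--Schwarz to the last term.
\end{proof}

\begin{proposition}\label{free}
For $|\tau|\le1$, summing over the standard boxes $\mathcal B$,
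\begin{equation}\label{gain}
\sum_{\mathcal B}\|D_\tau e^{it\Delta}f\|_{Z(\mathcal B)}^2\lesssim|\tau|^{2\theta}\|f\|_2^2.
\end{equation}
If $N\lambda\ge1$, then
\begin{equation}\label{kato}
\iint|x|^{-b}(\lambda+|x|)^{b-2}|e^{it\Delta}P_{>N}f|^2\dd x\dd t\lesssim(N\lambda)^{-(2-b)/4}\|f\|_2^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\cdot\|_{(r)}$ be the $\ell^2$ sum of the $Z$ norms over the standard boxes of radius $r$. Put $g_N=e^{it\Delta}P_Nf$ and $\rho=Nr$. Subdivide time and apply \eqref{shortest} with $\ell\simeq\min\{1,\rho^{-1}\}$. By \eqref{smooth},
\[
\|g_N\|_{(r)}+N^{-1}\|\nabla g_N\|_{(r)}\lesssim\|P_Nf\|_2\cdot
\begin{cases}\rho^{-\theta},&\rho\ge1,\\ \rho^{-1/2},&\rho\le1.\end{cases}
\]
The same bound holds for $T_sg_N$, $|s|\le1$. Since $D_\tau g_N=\int_0^\tau T_s(x\cdot\nabla g_N)\dd s$, we obtain $\|D_\tau g_N\|_{(r)}\lesssim c(Nr)\|P_Nf\|_2$, where
\[
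c(\rho)=\min\{1,|\tau|\rho\}\rho^{-\theta}\quad(\rho\ge1),\qquad c(\rho)=|\tau|\rho^{1/2}\quad(\rho<1).
\]
The dyadic sum of $c$ is $O(|\tau|^\theta)$, so Young's inequality proves \eqref{gain}.

For \eqref{kato}, consider one dyadic frequency and rescale it to $1$, so that $\lambda\gtrsim1$. By \eqref{smooth},
\[
\iint|x|^{-b}(\lambda+|x|)^{b-2}|g_1|^2\lesssim\sum_rr^{-b}(\lambda+r)^{b-2}\min\{r,r^d\}\,\|f\|_2^2\lesssim\lambda^{-(2-b)/4}\|f\|_2^2.
\]
Here we used $b<d$ for $r\le1$. Now sum over frequencies by the triangle inequality.
\end{proof}

Since $q>2$, \eqref{gain} also bounds $\|D_\tau e^{it\Delta}f\|_{Z(\R)}$. By the Christ--Kiselev lemma, on a unit interval we therefore have
\begin{equation}\label{unitgain}
\|D_\tau u\|_{Z(J_k)}+\|D_\tau S_k\|_{Z(J_k)}\lesssim|\tau|^\theta\qquad(|\tau|\le1).
\end{equation}

\subsection{A uniform bound on boxes}

\begin{proposition}\label{box}
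If $M(u)\le M(Q)$, then $\|u\|_{Z(J\times\Omega_r)}\lesssim1$ for every box with $J$ in the lifespan of $u$.
\end{proposition}

\begin{proof}
\emph{Step 1: a linear estimate.} Let $|J|\le1$. Let $g\in C(J;L^2)$ solve the free equation in $\{|x|>1/8\}$, with $\|g\|_{L^\infty_tL^2_x}\le1$. We claim that
\begin{equation}\label{ext}
\|g\|_{Z(J\times\Omega_1)}\lesssim|J|^{\theta/2}.
\end{equation}
For $\psi\in C_c^\infty(\{|x|<1/16\})$ and $N\ge1$, put $\psi_N=N^d\psi(N\cdot)$. The function $f=\psi_N*g$ solves the free equation in $\{|x|>3/16\}$, and $\|\nabla^jf\|_2\lesssim N^j$.

Choose a smooth convex radial function $a$ that vanishes for $|x|\le1/4$, has positive definite Hessian for $1/2\le|x|\le4$, and has bounded derivatives of every positive order. The Morawetz identity
\[
\frac{\mathrm d}{\mathrm dt}\Ima\int\bar f\,\nabla a\cdot\nabla f=2\int\nabla^2a(\nabla f,\nabla\bar f)-\frac12\int\Delta^2a\,|f|^2
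\]
gives
\begin{equation}\label{mor}
\int_J\int_{1/2<|x|<4}|\nabla(\psi_N*g)|^2\lesssim N.
\end{equation}
Fix such a $\psi$ with integral one, and write $g=\psi*g+\sum_{N\ge1}g_N$ with $g_N=(\psi_{2N}-\psi_N)*g$. We have $\psi_2-\psi_1=\operatorname{div}\Psi$, where $\Psi(x)=\int_1^2s^{d-1}x\psi(sx)\dd s$. Apply \eqref{mor} to $\psi_2-\psi_1$ and to the components of $\Psi$. This gives
\[
\int_J\int_{1/2<|x|<4}\big(N|g_N|^2+N^{-1}|\nabla g_N|^2\big)\lesssim1.
\]
If $|J|\ge1/N$, then \eqref{shortest} with $\ell\simeq1/N$ gives $\|g_N\|_{Z(J\times\Omega_1)}\lesssim N^{-\theta}$. If $|J|<1/N$, then \eqref{shortest} with $\ell=|J|$ and the $L^\infty_tL^2_x$ bounds give $O(|J|^\theta)$. The latter bound also holds for $\psi*g$. Summation proves \eqref{ext}.

\emph{Step 2: bootstrap.} Subtract from $u$ the Duhamel integral of $\ind_{|x|>1/8}F(u)$. By \eqref{str}, this integral is controlled in $L^\infty_tL^2_x\cap L_t^{\tilde q}L_x^q$, and \eqref{ext} applies to the difference. After scaling, for $|J|\le r^2$,
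\[
\|u\|_{Z(J\times\Omega_r)}\lesssim(|J|/r^2)^{\theta/2}\big(1+\|u\|_{Z(J\times\{|x|>r/8\})}^{q-1}\big).
\]
Fix a compact interval $I$ in the lifespan. Let $\omega(\delta)$ be the supremum of $\|u\|_{Z(J\times\{|x|>r\})}$ over $r>0$ and intervals $J\subset I$ with $|J|\le\delta r^2$. Then $\omega(\delta)\le\|u\|_{Z(I)}$ and $\omega(2\delta)\le2\omega(\delta)$. Summing the last display over shells gives
\[
\omega(\delta)\le C\delta^{\theta/2}\big(1+\omega(\delta)^{q-1}\big)\qquad(\delta\le1),
\]
with $C$ independent of $u$ and $I$. In particular, $\omega(\delta)\to0$ as $\delta\to0$.

Choose $\delta_0\le1$ with $C\delta_0^{\theta/2}(1+2^q)\le1$. If $\omega(\delta)\le1$ and $2\delta\le\delta_0$, then $\omega(2\delta)\le2$, and hence $\omega(2\delta)\le1$. Thus $\omega(\delta_0)\le1$, and the proposition follows by subdividing $J$.
\end{proof}

\subsection{A retarded estimate}

The Christ--Kiselev lemma fails from $L^2_t$ to $L^2_t$. The dyadic decomposition of Rademacher and Menshov provides a substitute with a logarithmic loss.

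\begin{lemma}\label{ret}
Let $I=[t_-,t_+]$ be divided into at most $K$ intervals $J_k$, where $K\ge2$. For $j=1,2$, let $V_j=|x|^{-b}|\phi_j|^\alpha$ with $\sup_k\|\phi_j\|_{Z(J_k)}\lesssim1$, and let $B_j$ be a bounded operator on $L^2$ such that
\[
\|V_j^{1/2}B_je^{it\Delta}f\|_{L^2_{t,x}(I)}\le c_j\|f\|_2.
\]
If $B_2$ has norm $O(1)$ on $Z_x$, then
\[
\Big\|V_1^{1/2}B_1\int_t^{t_+}e^{i(t-s)\Delta}B_2^*(V_2^{1/2}g)(s)\dd s\Big\|_{L^2_{t,x}(I)}\lesssim c_1(1+c_2\log K)\|g\|_{L^2_{t,x}(I)}.
\]
\end{lemma}

\begin{proof}
Repeated bisection of the index set splits $\bigcup_{k<l}J_k\times J_l$ into $O(\log K)$ families of rectangles $I'\times I''$. Within each family the intervals $I'$ are disjoint, and so are the intervals $I''$. On each rectangle the operator factors through $L^2$ and has norm at most $c_1c_2$. By disjointness, each family satisfies the same bound.

On the diagonal, \eqref{holder} gives $\|B_2^*(V_2^{1/2}g)\|_{Z'(J_k)}\lesssim\|g\|_{L^2_{t,x}(J_k)}$. Since $q'<2$, \eqref{str} and the Christ--Kiselev lemma bound the piece $J_k\times J_k$ by $Cc_1\|g\|_{L^2_{t,x}(J_k)}$. Sum in $\ell^2$.
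\end{proof}

\section{Long-time regularity along dilations}\label{s4}

\subsection{Incoming/outgoing decomposition}

Fix an even $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\psi\in C_c^\infty(\R)$, write $\psi(a)=\int\check\psi(\tau)e^{ia\tau}\dd\tau$. For large dyadic $R$, set
\[
\psi[R]=\int R\check\psi(R\tau)\chi(2\tau)U_\tau\dd\tau.
\]
The kernel is supported in $|\tau|\le1$, so $\psi[R]$ is uniformly bounded on all $L^s$, on $Z_x$ and on $Z_x'$. The kernel differs from $R\check\psi(R\tau)$ by $O(R^{-\infty})$ in $W^{1,1}$. Hence $\psi[R]=\psi(A/R)+O(R^{-\infty})$ on $L^2$.

Define the low-pass operator
\[
L_R=c_R\,\chi[R]=\int\mu_R(\tau)U_\tau\dd\tau,
\]
where $c_R=1+O(R^{-\infty})$ is chosen so that $L_R$ has norm one on $L^2$. The kernel $\mu_R$ is real and even, and $-\frac12\le L_R\le1$ for large $R$. Below, $\psi_\pm$ denote fixed smooth functions supported in $\pm[1,4]$. We record three facts.
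\begin{enumerate}[label=\textup{(\alph*)}]
\item Each of $L_{2R}-L_R$ and $R^{-1}\Lambda(L_{2R}-L_R)$ has the form $\psi_+[R]+\psi_-[R]$, up to a kernel supported in $|\tau|\le1$ with $L^1$ norm $O(R^{-\infty})$. Also, $\Lambda^jL_R$ has a kernel of $L^1$ norm $O_j(R^j)$.
\item The kernels of $1-L_R$ and $\psi_\pm[R]$ have all moments $O(R^{-\infty})$. By Taylor's formula, in each of $L^2$, $Z_x$ and $Z_x'$,
\begin{equation}\label{taylor}
\|(1-L_R)f\|+\|\psi_\pm[R]f\|\lesssim_mR^{-m}\sum_{j\le m}\|\Lambda^jf\|.
\end{equation}
\item For the same reason, $1-L_R$ and $\psi_\pm[R]$ have the form $\int_{-1}^1\nu(\tau)D_\tau\dd\tau+O(R^{-\infty})\operatorname{Id}$, with $|\nu(\tau)|\lesssim R\la R\tau\ra^{-10}$.
\end{enumerate}

The next lemma says that the backward free flow does not create outgoing waves.

\begin{lemma}\label{tail}
Let $B=\psi_+[R]$. For every $m$,
\begin{align*}
\|Be^{it\Delta}L_{R/4}f\|_{Z((-\infty,0])}&\lesssim_mR^{-m}\|f\|_2,\\
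\Big\|\int_t^{t_+}Be^{i(t-s)\Delta}L_{R/4}H(s)\dd s\Big\|_{Z(I)}&\lesssim_mR^{-m}\|H\|_{Z'(I)},\qquad I=[t_-,t_+].
\end{align*}
The time-reversed estimates hold for $\psi_-[R]$.
\end{lemma}

\begin{proof}
Let $t\le0$. Let $f$ and $g$ have compact $A$-spectrum in $(-\infty,R/2]$ and $[R,\infty)$, respectively. With the complex inner product, the function
\[
z\longmapsto\big(e^{ite^{-2z}\Delta}e^{izA}f,\ e^{i\bar zA}g\big)
\]
is continuous for $-1\le\Ima z\le0$ and holomorphic in the interior. Indeed, $e^{ite^{-2z}\Delta}$ is a contraction in this strip. For real $z$ the function equals $(e^{it\Delta}f,g)$, so it is constant. At $z=-i$ it is bounded by $\|e^Af\|_2\|e^{-A}g\|_2\le e^{-R/2}\|f\|_2\|g\|_2$. Therefore
\[
\|Be^{it\Delta}L_{R/4}\|_{L^2\to L^2}=O(R^{-\infty})\qquad(t\le0).
\]
Interpolation with \eqref{str}, for an admissible pair with $p_1>p$, gives the first estimate.

The same operator is $O(|t|^{-d/2})$ from $L^1$ to $L^\infty$. By real interpolation it is $O(R^{-m}|t|^{-2/q})$ from $Z_x'$ to $Z_x$. The Hardy--Littlewood--Sobolev inequality gives the second estimate. Complex conjugation reverses the signs of both $t$ and $A$, which proves the last assertion.
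\end{proof}

\subsection{The long-time estimate}

Let $M(u)\le M(Q)$, and let $I=[t_-,t_+]$ be the union of at most $K$ unit intervals $J_k$. Let $S$ and $S^\sharp$ equal $S_k$ and $S_k^\sharp$ on $J_k$, and set
\[
w=u-S,\qquad\sD=\Big(\sum_k\eps_k^2\Big)^{1/2},\qquad\sB=\varrho(u(t_-))+\varrho(u(t_+))+K^{-10}.
\]
Call a function $\phi$ on $I\times\R^d$ \emph{admissible} if its $Z$ norm is at most $1$ on each $J_k\times\R^d$ and on each box. Define
\[
\|g\|_Y^2=\sup_{\phi\text{ admissible}}\int_I\int|x|^{-b}|\phi|^\alpha|g|^2\dd x\dd t.
\]
By Proposition~\ref{box} and the bound $|S|\lesssim S^\sharp\lesssim|x|^{-d/2}$, the functions $u$, $S$, $S^\sharp$ and $w$ are bounded multiples of admissible functions. This property is preserved by sums, bounded dilations and averages. In particular, $U_\tau$ is bounded on $Y$ for bounded $\tau$. From \eqref{holder}, \eqref{close} and \eqref{gain} we obtain
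\begin{equation}\label{Y}
\|g\|_Y^2\le\sum_k\|g\|_{Z(J_k)}^2\le K\|g\|_{Z(I)}^2,\qquad\|w\|_Y\lesssim\sD,\qquad\|D_\tau e^{it\Delta}f\|_Y\lesssim|\tau|^\theta\|f\|_2.
\end{equation}

\begin{proposition}[Long-time regularity]\label{long}
Let $\sigma=1+\theta/2$ and $\delta>0$. If $K\ge K_0(\delta)$ and $R\ge R_0\ge K^\delta$ are dyadic, then
\[
\|(1-L_R)w\|_Y\lesssim_\delta\sB+(R_0/R)^\sigma\sD.
\]
\end{proposition}

\begin{proof}
Since $R\ge K^\delta$, any power of $K$ is absorbed by a factor $O(R^{-\infty})$. Let $B=\psi_+[R]$ and $L=L_{R/4}$. By (c) and \eqref{Y},
\begin{equation}\label{homY}
\|Be^{it\Delta}f\|_Y+\|(1-L)e^{it\Delta}f\|_Y\lesssim R^{-\theta}\|f\|_2.
\end{equation}

\emph{Step 1: Duhamel's formula.} Choose $Q^+\in\cQ$ with $\|u(t_+)-Q^+\|_2\le2\sB$, and put $H=F(u)-F(S)$. In
\[
Bu(t)=Be^{i(t-t_+)\Delta}u(t_+)-i\int_t^{t_+}Be^{i(t-s)\Delta}F(u(s))\dd s
\]
insert the decompositions
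\begin{align*}
u(t_+)&=LQ^++(1-L)Q^++(u(t_+)-Q^+),\\
F(u)&=L(2-L)F(u)+(1-L)^2F(S)+(1-L)^2H.
\end{align*}
The first term in each line contributes $O(R^{-\infty})$ in $Z(I)$, by Lemma~\ref{tail}. So does the second, by \eqref{Qsmooth}, \eqref{taylor} and \eqref{str}. Also $\|BS\|_{Z(I)}=O(R^{-\infty})$. Using \eqref{Y} and \eqref{homY}, we find
\begin{equation}\label{step1}
\|Bw\|_Y\lesssim R^{-\theta}\sB+\Big\|\int_t^{t_+}Be^{i(t-s)\Delta}(1-L)^2H\dd s\Big\|_Y.
\end{equation}

\emph{Step 2: the nonlinear term.} We have $H=|x|^{-b}[\mathsf f(S+w)-\mathsf f(S)]$ and
\begin{align*}
D_\tau[\mathsf f(S+w)-\mathsf f(S)]={}&\mathsf f(T_\tau S+T_\tau w)-\mathsf f(T_\tau S+w)\\
&+\int_0^\tau\big[\mathsf f'(T_sS+w)-\mathsf f'(T_sS)\big]T_s(x\cdot\nabla S)\dd s.
\end{align*}
Since $|x|^{-b}$ is homogeneous, \eqref{fprime}, \eqref{conormal} and \eqref{sharp} give, for $|\tau|\le1$,
\[
|D_\tau H|\lesssim|x|^{-b}\phi_\tau^\alpha\big(|D_\tau w|+|\tau||w|\big),\qquad\phi_\tau=S^\sharp+|w|+|T_\tau w|.
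\]
Expand one factor $1-L$ in \eqref{step1} by (c). The multiple of the identity contributes $O(R^{-\infty})$, by \eqref{str}. For each $\tau$, apply Lemma~\ref{ret} with $B_1=B$, $B_2=1-L$, $\phi_2=\phi_\tau$ and any admissible $\phi_1$. By \eqref{homY},
\begin{equation}\label{step2}
\|Bw\|_Y\lesssim R^{-\theta}\sB+R^{-\theta}\log K\int_{-1}^1R\la R\tau\ra^{-10}\big(\|D_\tau w\|_Y+|\tau|\sD\big)\dd\tau.
\end{equation}
Duhamel's formula from $t_-$ gives the same bound for $B=\psi_-[R]$.

\emph{Step 3: bootstrap.} Put
\[
y(R)=\|(L_{2R}-L_R)w\|_Y+R^{-1}\|\Lambda(L_{2R}-L_R)w\|_Y.
\]
By (a), the right side of \eqref{step2} also bounds $y(R)$. The expansion $w=L_{R_0}w+\sum_{R'\ge R_0}(L_{2R'}-L_{R'})w$ converges in $Z(I)$, and hence in $Y$. It gives
\[
\|D_\tau w\|_Y\lesssim|\tau|R_0\sD+\sum_{R'\ge R_0}\min\{1,|\tau|R'\}\,y(R').
\]
Therefore
\begin{equation}\label{rec}
y(R)\lesssim R^{-\theta}\sB+R^{-\theta}\log K\Big(\frac{R_0}R\sD+\sum_{R'\ge R_0}\min\Big\{1,\frac{R'}R\Big\}y(R')\Big).
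\end{equation}
Let $\bar y(R)=R^{-\theta/2}\sB+(R_0/R)^\sigma\sD$ and $\Gamma=\sup_{R\ge R_0}y(R)/\bar y(R)$. This is finite, because \eqref{step2} implies $y(R)\lesssim_KR^{-\theta}$ and $\sB>0$. Since $\sigma>1$, the parenthesis in \eqref{rec} is $O\big((1+\Gamma)(R^{-\theta/2}\sB+R_0\sD/R)\big)$. Since $\sigma<1+\theta$, it follows that
\[
\Gamma\lesssim1+(1+\Gamma)R_0^{-\theta}\log K.
\]
For large $K$ we conclude that $\Gamma\lesssim1$. Summing $y(R')$ over $R'\ge R$ proves the proposition.
\end{proof}

\section{The truncated virial identity and convergence to the ground state}\label{s5}

\subsection{The virial inequality}

\begin{proposition}\label{virial}
Let $0<\eta\le1$, $K\ge2$ and $M(u)\le M(Q)$. Let $I=[t_-,t_+]$ be the union of at most $K$ unit intervals. Put $\varrho_\pm=\varrho(u(t_\pm))$, choose $Q^\pm\in\cQ$ with $\|u(t_\pm)-Q^\pm\|_2\lesssim\varrho_\pm$, and set $\beta_\pm=\la iu(t_\pm),\Lambda Q^\pm\ra$. Then $|\beta_\pm|\lesssim\varrho_\pm$, and for some $c>0$,
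\begin{equation}\label{vir}
c\sum_k\eps_k^2\le\beta_+-\beta_-+C_\eta K^\eta(\varrho_-^2+\varrho_+^2)+C_\eta K^{-10}.
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\beta_\pm$ holds because $\la iQ^\pm,\Lambda Q^\pm\ra=0$. We may increase $K$, so we assume that it is large in terms of $\eta$. Choose dyadic numbers
\[
R\simeq K^{\eta/3},\qquad R_0\simeq R^{\theta/8},\qquad R_1\simeq R^{1-\theta/8}.
\]
Since $(1-\theta/4)\sigma>1$, we have
\begin{equation}\label{small}
R\log K\,(R_0/R_1)^\sigma\to0\qquad(K\to\infty).
\end{equation}
We keep the notation of Section~\ref{s4} and put $v=L_Ru$.

\emph{Step 1: the multiplier.} Let $\tilde\mu(\tau)=e^\tau\mu_R(\tau)$ and $\nu_R(\tau)=\int\tilde\mu(\tau+s)\tilde\mu(s)\dd s$. The function $\nu_R$ is real, even and supported in $[-2,2]$, with $|\nu_R|\lesssim R$ and $|\nu_R'|\lesssim R^2$. Define
\[
\Lambda_R=\int\nu_R(\tau)\frac{U_\tau-U_{-\tau}}{2\sinh\tau}\dd\tau
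\]
as a principal value. In the variable $\log|x|$, this operator is $O(R)$ times a truncated Hilbert transform, plus convolution with a kernel of $L^1$ norm $O(R^2)$. It is therefore bounded on $L^2$, $Z_x$ and $Z_x'$ with norm $O(R^2)$. It is antisymmetric and commutes with complex conjugation.

The moments of $\nu_R$ agree with those of the Dirac mass up to $O(R^{-\infty})$. Hence, in each of the three spaces,
\begin{equation}\label{taylor2}
\|(\Lambda_R-\Lambda)f\|+\|(\Lambda L_R-\Lambda)f\|\lesssim_mR^{-m}\sum_{j\le m+1}\|\Lambda^jf\|.
\end{equation}
We have $\nabla U_\tau=e^\tau U_\tau\nabla$, and $\la\nabla f,U_\tau\nabla f\ra$ is even in $\tau$. Thus, for $f\in H^2$,
\[
\la-\Delta f,\Lambda_Rf\ra=\int\nu_R(\tau)\la\nabla f,U_\tau\nabla f\ra\dd\tau=\|\nabla L_Rf\|_2^2.
\]
Put $\mathcal V(f)=\frac12\la if,\Lambda_Rf\ra$. Differentiate $\mathcal V(P_{\le N}u)$ in time, integrate over $I$, and let $N\to\infty$. By lower semicontinuity, $\nabla v\in L^2_{t,x}(I)$ and
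\[
\mathcal V(u(t_+))-\mathcal V(u(t_-))\ge\int_I\big(\|\nabla v\|_2^2-\la F(u),\Lambda_Ru\ra\big)\dd t.
\]
The identity $G(U_\tau v)=e^{2\tau}G(v)$ gives $\la F(v),\Lambda v\ra=2G(v)$. Therefore
\begin{equation}\label{virid}
2\int_IE(v)\dd t\le\mathcal V(u(t_+))-\mathcal V(u(t_-))+\int_I(\Phi_1+\Phi_2)\dd t,
\end{equation}
where
\[
\Phi_1=\la F(u),(\Lambda_R-\Lambda L_R)u\ra,\qquad\Phi_2=\la F(u)-F(v),\Lambda v\ra.
\]
Since $\mathcal V(Q^\pm)=0$, \eqref{taylor2} also gives
\begin{equation}\label{bdry}
\mathcal V(u(t_\pm))=\beta_\pm+O(R^2\varrho_\pm^2)+O(R^{-\infty}).
\end{equation}

\emph{Step 2: coercivity.} From $-\frac12\le L_R\le1$ we obtain $M(v)\le M(u)$ and $\|u-v\|_2^2\le3(M(u)-M(v))$. Hence $\varrho(u)\lesssim\varrho(v)$. By (c) and \eqref{unitgain}, $\|u-v\|_{Z(J_k)}\lesssim R^{-\theta}$, so $\int_{J_k}G(v)\dd t\gtrsim1$. Lemmas~\ref{coer} and \ref{unit} and \eqref{gn} now give
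\begin{equation}\label{lower}
\int_IE(v)\dd t\gtrsim\sum_k\eps_k^2\int_{J_k}G(v)\dd t\gtrsim\sD^2.
\end{equation}

\emph{Step 3: the errors.} Write $u=S+w_1+w_2$ with $w_1=L_{R_1}w$. Proposition~\ref{long} gives
\[
\|w_2\|_Y\lesssim Y_0:=\sB+(R_0/R_1)^\sigma\sD.
\]
By \eqref{taylor}, \eqref{taylor2} and (a), the operators $1-L_R$ and $\Lambda_R-\Lambda L_R$ map $S+w_1$ to functions of size $O(R^{-\infty})$ in $Z(I)$. In particular, $\|u-v\|_Y\lesssim Y_0$.

By \eqref{unitgain} and \eqref{Y}, $\|(U_\tau-U_{-\tau})w_2\|_Y\lesssim\min\{Y_0,K^{1/2}|\tau|^\theta\}$, and $Y_0\ge K^{-10}$. Splitting the integral that defines $\Lambda_R$ at $|\tau|=K^{-11/\theta}$, we obtain
\[
\|(\Lambda_R-\Lambda L_R)w_2\|_Y\lesssim R\log K\,Y_0.
\]
The operator $\Lambda_R-\Lambda L_R$ is antisymmetric, and it maps $F(S)$ to $O(R^{-\infty})$ in $Z'(I)$. Using $|F(u)-F(S)|\lesssim|x|^{-b}(|S|+|w|)^\alpha|w|$, we find
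\[
\int_I\Phi_1\dd t=\int_I\la F(u)-F(S),(\Lambda_R-\Lambda L_R)w_2\ra\dd t+O(R^{-\infty})=O(R\log K\,\sD Y_0)+O(R^{-\infty}).
\]

For $\Phi_2$, write $\Lambda v=\Lambda S+\Lambda L_Rw+O(R^{-\infty})$ in $Z(I)$. Since $\|\Lambda L_Rw\|_Y\lesssim R\sD$, the second term contributes $O(R\sD Y_0)$. For the first term we use
\[
F(u)-F(v)=F'(S)(u-v)+\int_0^1\big[F'(S+w-s(u-v))-F'(S)\big](u-v)\dd s.
\]
The real-linear maps $F'(S)$ and $L_R$ are symmetric. Thus, by \eqref{Qsmooth} and \eqref{taylor},
\[
\int_I\la F'(S)(u-v),\Lambda S\ra\dd t=\int_I\big\la u,(1-L_R)\big(F'(S)\Lambda S\big)\big\ra\dd t=O(R^{-\infty}).
\]
By \eqref{fprime}, \eqref{conormal} and \eqref{sharp}, the remaining part is bounded by a multiple of
\[
\iint|x|^{-b}\big(S^\sharp+|w|+|u-v|\big)^\alpha\big(|w|+|u-v|\big)|u-v|\lesssim(\sD+Y_0)Y_0.
\]
Collecting these bounds and using \eqref{small} and Young's inequality,
\[
\Big|\int_I(\Phi_1+\Phi_2)\dd t\Big|\lesssim R\log K\,(\sD+Y_0)Y_0+K^{-10}\lesssim o(1)\sD^2+R^3\sB^2+K^{-10}
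\]
as $K\to\infty$. Together with \eqref{virid}, \eqref{bdry} and \eqref{lower}, this proves \eqref{vir}.
\end{proof}

\begin{corollary}\label{decay}
Let $M(u)\le M(Q)$, and let $J_1,\dots,J_{3K}$ be consecutive unit intervals. For every $\eta>0$,
\begin{equation}\label{dec}
\sum_{K<k\le2K}\eps_k^2\lesssim_\eta K^{-1+\eta}.
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $K$ is large. Let $\mathcal I_j$ be the set of integers $k$ with $K-2^{-j}K<k\le2K+2^{-j}K$. Suppose that $\sum_{\mathcal I_j}\eps_k^2\lesssim_jK^{-a_j}$ with $a_j\le1$. This holds with $a_0=-1$.

Each of the two components of $\mathcal I_j\setminus\mathcal I_{j+1}$ contains an index with $\eps_k^2\lesssim_jK^{-1-a_j}$. Apply \eqref{vir} between the corresponding times, with exponent $\frac12$ in place of $\eta$. This gives the bound on $\mathcal I_{j+1}$ with
\[
a_{j+1}=\min\{(1+a_j)/2,\ a_j+1/2\}.
\]
Since $a_j\to1$, finitely many steps suffice.
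\end{proof}

\subsection{Almost monotonicity of the scale}\label{s52}

Now let $M(u)=M(Q)$ and $\|u\|_{Z([0,T_+))}=\infty$. Divide $[0,T_+)$ into intervals $J_k$, $k\ge1$, of $Z$ norm one. By \eqref{dec}, for every $\eta>0$,
\begin{equation}\label{sums}
\sum_kk^{1/2}\eps_k^2<\infty,\qquad\sum_{k\le n}\eps_k\lesssim_\eta n^\eta,\qquad\min_{n<k\le2n}\eps_k\lesssim_\eta n^{-1+\eta}.
\end{equation}
Thus $S_k$ is a standing wave for all $k\ge k_0$, if $k_0$ is large. At time $t_{k+1}$ we have $\|S_{k+1}-S_k\|_2\lesssim\eps_k$. The functions $iQ$ and $\Lambda Q$ are independent over $\R$, and $U_\tau Q\rightharpoonup0$ as $|\tau|\to\infty$. Hence, at that time,
\begin{equation}\label{jump}
S_{k+1}=e^{i\gamma_k}U_{\tau_k}S_k,\qquad\tau_k=\log(\lambda_k/\lambda_{k+1}),\qquad|\gamma_k|+|\tau_k|\lesssim\eps_k.
\end{equation}

\begin{proposition}\label{mono}
For $k_0\le k\le n$, we have $\lambda_n\lesssim\lambda_k$.
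\end{proposition}

\begin{proof}
For $t\in\overline{J_k}$, put
\[
\beta_k(t)=\la iu,\Lambda S_k\ra,\qquad\vartheta_k(t)=\lambda_k^{-2}\la u-S_k,|x|^2S_k\ra=O(\eps_k).
\]
By \eqref{sums}, there is $l\in(k^2,2k^2]$ with $\eps_l\lesssim k^{-3/2}$. The interval $[t,t_l]$ can be divided into at most $2k^2$ unit intervals. Applying \eqref{vir} there with $\eta=\frac14$, and discarding the left side, gives the one-sided bound
\begin{equation}\label{beta}
\beta_k(t)\le C\big(k^{1/2}\eps_k^2+k^{-3/2}\big).
\end{equation}
By \eqref{pair} and $[\Delta,|x|^2]=4\Lambda$,
\[
\lambda_k^2\vartheta_k'=4\beta_k+\int|x|^{2-b}\big(|u|^\alpha-|S_k|^\alpha\big)\Rea\big(i(u-S_k)\overline{S_k}\big)\dd x.
\]
By \eqref{fprime}, \eqref{sharp} and \eqref{close}, the last term has integral $O(\lambda_k^2\eps_k^2)$ over $J_k$.

Next, $\la\Lambda Q,|x|^2Q\ra=-c_0$ with $c_0=\|xQ\|_2^2$. Expanding \eqref{jump} to first order gives
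\[
\vartheta_{k+1}(t_{k+1})=\vartheta_k(t_{k+1})+c_0\tau_k+O(\eps_k^2).
\]
Therefore $X_k=\vartheta_k(t_k)+c_0\log\lambda_k$ satisfies
\[
X_{k+1}-X_k=4\lambda_k^{-2}\int_{J_k}\beta_k\dd t+O(\eps_k^2)\le C\big(k^{1/2}\eps_k^2+k^{-3/2}\big),
\]
by \eqref{beta}. The right side is summable by \eqref{sums}, and the result follows.
\end{proof}

\section{Time increments and rigidity}\label{s6}

\begin{theorem}\label{rigid}
Let $u$ be a solution on $[0,\infty)$ with $M(u)=M(Q)$ and $\|u\|_{Z([0,\infty))}=\infty$. Then $u$ has the form \eqref{soliton}.
\end{theorem}

We use the notation of Subsection~\ref{s52} and fix $\eta=\frac1{20}\min\{\alpha,1/q\}$. Because the solution is forward global, $\sum\lambda_k^2\simeq\sum|J_k|=\infty$. Since $\lambda_{k+1}\simeq\lambda_k$, there are infinitely many $m$ with $\lambda_{2m}^2\ge m^{-1-\eta}$. By \eqref{sums} and Proposition~\ref{mono}, there are therefore arbitrarily large $n$ such that
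\begin{equation}\label{n}
\eps_n\lesssim n^{-1+\eta},\qquad\lambda_k^2\gtrsim n^{-1-\eta}\quad(k_0\le k\le n).
\end{equation}
For such $n$, put
\[
I=[t_{k_0},t_n],\qquad h_0=n^{-2+3\eta},\qquad0<h\le h_0,\qquad\kappa_k=h/\lambda_k^2\lesssim n^{-1+4\eta}.
\]
All estimates below are uniform in $h$. Note that $t+h\in J_k\cup J_{k+1}$ when $t\in J_k$.

\subsection{The increment estimate}

Let $w_k=u-S_k$. Since $S_k(t+h)=e^{i\kappa_k}S_k(t)$, we may define on $J_k$
\[
z(t)=u(t+h)-e^{i\kappa_k}u(t)=w_k(t+h)-e^{i\kappa_k}w_k(t).
\]

\begin{lemma}\label{incr}
If $k_0$ is fixed large enough, then $\|z\|_{Z(I)}\lesssim n^{-1+6\eta}$ for all large $n$ satisfying \eqref{n}.
\end{lemma}

\begin{proof}
Put $V=|x|^{-b}|S_k|^\alpha$ on $J_k$, and let
\[
\|z\|_X=\|z\|_{Z(I)}+\|V^{1/2}z\|_{L^2_{t,x}(I)}<\infty.
\]
On each $J_k$ we have $(i\partial_t+\Delta)z=H$, where $H=F(e^{i\kappa_k}u)-F(u(\cdot+h))$. We can write $H=H_1+H_2$ with
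\[
|H_1|\lesssim V|z|,\qquad|H_2|\lesssim|x|^{-b}\big(|w_k|+|w_k(\cdot+h)|\big)^\alpha|z|.
\]
By \eqref{holder} and \eqref{close},
\begin{equation}\label{forcing}
\|H_2\|_{Z'(I)}\lesssim\delta_0\|z\|_X,\qquad\sum_k\|H\|_{Z'(J_k)}^2\lesssim\|z\|_X^2,
\end{equation}
where $\delta_0=(\sum_{k\ge k_0}\eps_k^q)^{\alpha/q}$ tends to zero as $k_0\to\infty$. Let $N=n^{1/2+\eta}$.

\emph{Step 1: high frequencies.} The value of $z$ at the right end of $I$ has $L^2$ norm $O(\eps_n)$. By \eqref{jump}, its jump at $t_{k+1}$ has norm $O(\kappa_k\eps_k)$. The sum of all these norms is $O(n^{-1+5\eta})$, by \eqref{sums}. Thus $z$ is a sum of free waves, restricted to subintervals and with total $L^2$ norm $O(n^{-1+5\eta})$, plus $i\int_t^{t_n}e^{i(t-s)\Delta}H\dd s$.

By \eqref{n}, $V\lesssim|x|^{-b}(\lambda+|x|)^{b-2}$ with $\lambda=n^{-(1+\eta)/2}$. Hence \eqref{kato} gives, for some $c>0$,
\[
\|V^{1/2}P_{>N}e^{it\Delta}f\|_{L^2_{t,x}(I)}+\|V^{1/2}P_{>N/2}e^{it\Delta}f\|_{L^2_{t,x}(I)}\lesssim n^{-c}\|f\|_2.
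\]
By this bound, \eqref{str} and the Christ--Kiselev lemma, the contribution of $H_2$ to $\|P_{>N}z\|_X$ is $O((\delta_0+n^{-c})\|z\|_X)$. The dual bound and the same lemma show that $H_1$ contributes $O(n^{-c}\|z\|_X)$ to the $Z$ norm. For the weighted norm of that contribution, use $P_{>N}=P_{>N}P_{>N/2}$ and Lemma~\ref{ret}. Altogether,
\begin{equation}\label{high}
\|P_{>N}z\|_X\lesssim n^{-1+5\eta}+(\delta_0+n^{-c}\log n)\|z\|_X.
\end{equation}
The constant multiplying $\delta_0$ comes from \eqref{str} and \eqref{forcing}, so it does not depend on $k_0$.

\emph{Step 2: low frequencies.} Let $\ell=n^{-1-3\eta}$. Then $h\ll\ell\ll|J_k|$ and $\ell N^2=n^{-\eta}$. Divide $J_k$ into intervals $J'$ of length comparable to $\ell$. On $J'$, choose a bump function $\zeta$ supported in the middle third, with $\int\zeta=1$, $|\zeta|\lesssim\ell^{-1}$ and $|\zeta'|\lesssim\ell^{-2}$. The weighted mean
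\[
z_{J'}=\int\zeta z\dd t=\int\big(\zeta(t-h)-e^{i\kappa_k}\zeta(t)\big)w_k(t)\dd t
\]
satisfies
\[
\|z_{J'}\|_{Z(J')}\lesssim(h/\ell+\kappa_k)\|w_k\|_{Z(J')}\lesssim n^{-1+6\eta}\|w_k\|_{Z(J')}.
\]
By the equation for $z$ and \eqref{bern},
\begin{align*}
\|P_{\le N}(z-z_{J'})\|_{Z(J')}&\lesssim\ell^{1/q}\|\partial_tP_{\le N}z\|_{L^1(J';Z_x)}\\
&\lesssim\ell N^2\|P_{\le N}z\|_{Z(J')}+(\ell N^2)^{2/q}\|H\|_{Z'(J')}.
\end{align*}
We absorb the first term on the right and sum over $J'\subset J_k$ in $\ell^q$. This gives
\[
\|P_{\le N}z\|_{Z(J_k)}\lesssim n^{-1+6\eta}\eps_k+n^{-2\eta/q}\|H\|_{Z'(J_k)}.
\]
The $\ell^2$ sum of the left sides controls both parts of $\|P_{\le N}z\|_X$. By \eqref{forcing},
\[
\|P_{\le N}z\|_X\lesssim n^{-1+6\eta}+n^{-2\eta/q}\|z\|_X.
\]
Add this to \eqref{high}. For $k_0$ large and then $n$ large, the terms containing $\|z\|_X$ can be absorbed.
\end{proof}

\subsection{Almost conservation of the energy}

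Recall that $\cE_h(t)=\la iu(t),u(t+h)\ra-\alpha\int_t^{t+h}G(u(s))\dd s$.

\begin{lemma}\label{almost}
For all large $n$ satisfying \eqref{n},
\[
\sup_{0<h\le h_0}\ \sup_{t\in I}|\cE_h(t)|\lesssim n^{-2+2\eta}=n^{-\eta}h_0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a pointwise cancellation.} For two solutions $f$ and $g$, \eqref{pair} gives
\begin{equation}\label{noether}
\frac{\mathrm d}{\mathrm dt}\la if,g\ra=\alpha\big(G(g)-G(f)\big)+\cR(f,g),
\end{equation}
where
\[
\cR(f,g)=\int|x|^{-b}\Big[\big(|g|^\alpha-|f|^\alpha\big)\Rea(f\bar g)-\frac\alpha q\big(|g|^q-|f|^q\big)\Big]\dd x.
\]
Consider $\Theta(s_1,s_2)=s_1s_2(s_2^\alpha-s_1^\alpha)-\frac\alpha q(s_2^q-s_1^q)$. This function is antisymmetric, homogeneous of degree $q$, and smooth for $s_1,s_2>0$. Its first derivatives vanish on the diagonal, so by antisymmetry it vanishes there to third order. Hence $|\Theta|\lesssim(s_1+s_2)^{\alpha-1}|s_1-s_2|^3$. Also $0\le|f||g|-\Rea(f\bar g)\le\frac12|f-g|^2$. By \eqref{fprime},
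\begin{equation}\label{cubic}
|\cR(f,g)|\lesssim\int|x|^{-b}(|f|+|g|)^{\alpha-1}\big||f|-|g|\big|\,|f-g|^2\dd x.
\end{equation}

\emph{Step 2: the variation on $I$.} Take $f=u$ and $g=u(\cdot+h)$, so that $\cE_h'=\cR(f,g)$. On $J_k$ we have
\[
\big||f|-|g|\big|\le|z|\le|f|+|g|,\qquad|f-g|\le|z|+\kappa_k|f|.
\]
By \eqref{cubic} and H\"older's inequality,
\[
\int_{J_k}|\cE_h'|\dd t\lesssim\|z\|_{Z(J_k)}^{\min\{q,3\}}+\kappa_k^2\|z\|_{Z(J_k)}.
\]
We sum over $k<n$ using Lemma~\ref{incr}. If $q\le3$, the first terms sum to $\|z\|_{Z(I)}^q\lesssim n^{-2-\alpha+18\eta}$. If $q>3$, their sum is at most $n^{1-3/q}\|z\|_{Z(I)}^3\lesssim n^{-2-3/q+18\eta}$. The second terms sum to at most a multiple of $n^{-2+8\eta}n^{1-1/q}\|z\|_{Z(I)}\lesssim n^{-2-1/q+14\eta}$. By the choice of $\eta$,
\begin{equation}\label{var}
\int_I|\cE_h'|\dd t\lesssim n^{-2}.
\end{equation}

\emph{Step 3: the value at $t=t_n$.} Write $S=S_n$, $w=w_n$, $\kappa=\kappa_n$ and $a(s)=\la iS(s),u(s)\ra=O(\eps_n)$. Since $M(u)=M(Q)$, we have $\la S,w\ra=-\frac12\|w\|_2^2=O(\eps_n^2)$. Expanding $u=S+w$ and using $S(t+h)=e^{i\kappa}S(t)$ gives
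\[
\la iu(t),u(t+h)\ra=M(Q)\sin\kappa+\cos\kappa\,\big(a(t+h)-a(t)\big)+O(\eps_n^2).
\]
Apply \eqref{noether} to the pair $(S,u)$. We have $\alpha G(S)=M(Q)/\lambda_n^2$, and $\int_{J_n}|\cR(S,u)|\dd t\lesssim\eps_n^2$ by \eqref{cubic} and \eqref{close}. Hence
\[
a(t+h)-a(t)=\alpha\int_t^{t+h}G(u)\dd s-M(Q)\kappa+O(\eps_n^2).
\]
It follows that
\[
\cE_h(t_n)=M(Q)(\sin\kappa-\kappa)+O(\kappa^2\eps_n+\eps_n^2)=O(\kappa^3+\eps_n^2)=O(n^{-2+2\eta}).
\]
Combine this with \eqref{var}.
\end{proof}

\subsection{Proof of Theorem~\ref{rigid}}

For a function $f$ of time, let $f^{(n)}(t)=h_0^{-1}\int_0^{h_0}f(t+h)\dd h$. Then
\[
-\Delta u^{(n)}=i\partial_tu^{(n)}+F(u)^{(n)},\qquad\partial_tu^{(n)}(t)=h_0^{-1}\big(u(t+h_0)-u(t)\big).
\]
The right side of the first equation lies in $L^2+Z_x'\subset H^{-1}$. Thus $u^{(n)}(t)\in H^1$ and
\begin{equation}\label{grad}
\|\nabla u^{(n)}\|_2^2=\la i\partial_tu^{(n)},u^{(n)}\ra+\la F(u)^{(n)},u^{(n)}\ra.
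\end{equation}
For $t\in J_{k_0}$, the antisymmetry of $\la i\,\cdot,\cdot\ra$ and Lemma~\ref{almost} give
\begin{align*}
\la i\partial_tu^{(n)},u^{(n)}\ra
&=-h_0^{-2}\int_0^{h_0}\big[\la iu(t+h),u(t+h_0)\ra+\la iu(t),u(t+h)\ra\big]\dd h\\
&=-\alpha\,G(u)^{(n)}(t)-h_0^{-2}\int_0^{h_0}\big[\cE_{h_0-h}(t+h)+\cE_h(t)\big]\dd h\\
&=-\alpha\,G(u)^{(n)}(t)+O(n^{-\eta}).
\end{align*}
Let $n\to\infty$ along a sequence satisfying \eqref{n}. On $J_{k_0}$ we have $u^{(n)}\to u$ in $Z$, $F(u)^{(n)}\to F(u)$ in $Z'$, and $G(u)^{(n)}\to G(u)$ in $L^1_t$. Integrating \eqref{grad} and using lower semicontinuity, we find that $u\in L^2(J_{k_0};H^1)$ and
\[
\int_{J_{k_0}}\|\nabla u\|_2^2\dd t\le(q-\alpha)\int_{J_{k_0}}G(u)\dd t=2\int_{J_{k_0}}G(u)\dd t.
\]
Thus $\int_{J_{k_0}}E(u)\dd t\le0$. Since $E\ge0$ at mass $M(Q)$, we have $E(u(t))=0$ for almost every $t\in J_{k_0}$. By Proposition~\ref{GN}, $u(t)\in\cQ$ at such a time. By uniqueness, $u$ is a standing wave.\qed

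\section{Proof of the main results}\label{s7}

\subsection{Rigidity and the threshold trichotomy}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{local}, $u$ blows up forward. If $T_+=\infty$, apply Theorem~\ref{rigid} after a time translation. If $T=T_+<\infty$, define, for large $s$,
\[
\tilde u(s,y)=s^{-d/2}e^{i|y|^2/(4s)}u(T-1/s,\ y/s).
\]
The pseudoconformal transformation preserves the equation in the sense of distributions; see \cite[Lemma~9]{CG16}. It also preserves continuity in $L^2$, the mass and the $Z$ norm. Hence $\tilde u$ is a forward-global solution of mass $M(Q)$ with infinite forward $Z$ norm. By Theorem~\ref{rigid}, $\tilde u(s)=e^{i\gamma}e^{is/\lambda^2}Q_\lambda$. Inverting the transformation gives \eqref{pc} near $T$, and uniqueness gives it on the whole lifespan.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trich}]
If (i) fails, apply Theorem~\ref{main} to $u$ or to $\overline{u(-t)}$. For the solution \eqref{pc}, $G(u(t))=G(Q)\lambda^{-2}(T-t)^{-2}$ is integrable at $-\infty$, so that solution scatters backward. The three cases are mutually exclusive. In cases (ii) and (iii), $u(t)$ is radial, belongs to $H^1$, and decays exponentially. This proves the last assertion.
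\end{proof}

\subsection{Scattering below the ground-state mass}

\begin{proof}[Proof of Theorem~\ref{below}]
Suppose that the lifespan contains $3K$ consecutive unit intervals. By the definition of $\varrho$, we have $\eps_k^2\ge M(Q)-M(u_0)$ for every $k$. Corollary~\ref{decay} then gives
\[
K\big(M(Q)-M(u_0)\big)\lesssim_\eta K^{-1+\eta}.
\]
After renaming $\eta$, we obtain $K\lesssim_\eta(M(Q)-M(u_0))^{-1/2-\eta}$. This bounds $\|u\|_Z^q$ on the whole lifespan. Global existence and scattering follow from Proposition~\ref{local}.
\end{proof}

\end{document}
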